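\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\bf Zero sets and the similarity principle of Schr\"odinger-type equations for $\bar\partial$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local structure of vector-valued solutions to $|\db u|\le V|u|$ on a domain in $\C^n$ when the potential $V$ is bounded. We prove that the zero set of $u$ is a complex analytic variety and that, after a proper modification, $u$ is locally a monomial times a nowhere zero continuous map. A factorization of $u$ into an invertible matrix and a holomorphic map exists if $n\le2$ or if $u$ is smooth, but can fail for $C^k$ solutions when $n\ge3$. The zero set need not be analytic if $V$ only belongs to $L^p_{loc}$ for every $p<\infty$. For scalar solutions, we show that an $L^2_{loc}$ coefficient is automatically $\db$-closed, so that the zero set is analytic for all $p>2n$. These results answer both parts of a problem posed by Gong and Rosay in 2007.
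\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary 32W05; Secondary 35B60, 32C25, 32S45.}
\footnotetext{Key words and phrases. $\db$ operator, unique continuation, zero sets, similarity principle, multiplier ideals.}

\section{Introduction}

Let $\Omega\subset\C^n$ be a domain, and consider maps $u:\Omega\to\C^N$ such that
\begin{equation}\label{ineq}
|\db u|\le V|u|\ \ \text{a.e. on}\ \ \Omega
\end{equation}
for a nonnegative function $V$. Such a map solves a Schr\"odinger-type system
\begin{equation}\label{eqn}
\db u=Au\ \ \text{on}\ \ \Omega,
\end{equation}
where $A$ is an $N\times N$ matrix of measurable $(0,1)$ forms with $|A|\le V$. When $n=1$ and $V$ is bounded, the Carleman similarity principle (see \cite{FHS, GR}) gives a local factorization $u=Mh$, with $M$ an invertible matrix and $h$ holomorphic. Thus $u$ vanishes exactly as a holomorphic map does, a fact which underlies the local theory of $J$-holomorphic curves.

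The matrix $M$ is found by solving $\db M=AM$. For $n\ge2$ this requires the integrability condition $\db A=A\wedge A$, which does not follow from \eqref{eqn}. One consequence of the similarity principle, the unique continuation property, has nevertheless been established in all dimensions. Bell and Lempert \cite{BL} proved it for bounded potentials. Pan and Zhang \cite{PZ1, PZ2} treated $V\in L^p_{loc}$, $p>2n$, as well as several critical cases (see also Shi \cite{Sh}), and Shao, Shi and Wu \cite{SSW} recently reached $V\in L^{2n}_{loc}$ for all $n$ and $N$. These theorems exclude zeros of infinite order. They do not describe the zero set, or the behavior of $u$ near it.

For scalar solutions with bounded potentials, Gong and Rosay \cite{GR} proved that $u^{-1}(0)$ is a complex analytic variety. They raised the following two questions \cite[Problem A]{GR} about a continuous map $u$ which satisfies \eqref{ineq} off its zero set.
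\medskip

\noindent\textbf{1.} If $u$ is vector-valued and $V$ is bounded, is $u^{-1}(0)$ a complex analytic variety?

\noindent\textbf{2.} If $u$ is scalar and $V\in L^p$, $2n<p<\infty$, is $u^{-1}(0)$ a complex analytic variety?
\medskip

\noindent For vector-valued $u$, analyticity had been obtained by Pali \cite{Pa} when $A$ is smooth and the ideal sheaf of smooth functions generated by $u$ has finite free resolutions. The case in which $u^{-1}(0)$ is already known to be real analytic is treated in \cite[Proposition 3.4]{GR}. Our first theorem answers Question 1 in full. Below, $\ord_zu$ is the largest integer $k$ such that $|u(\zeta)|=O(|\zeta-z|^k)$ as $\zeta\to z$.

\begin{theorem}\label{main1}
Let $\Omega$ be a domain in $\C^n$. Suppose $u:\Omega\to\C^N$ is continuous, $u\not\equiv0$, and $|\db u|\le V|u|$ on $\Omega\setminus u^{-1}(0)$ for some $V\in L^\infty_{loc}(\Omega)$. Then\\
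1). $u^{-1}(0)$ is a complex analytic variety. So is $\{z\in\Omega:\ord_zu\ge k\}$ for every $k\ge1$.\\
2). Near each zero of $u$, there are $c,L>0$ such that $|u(z)|\ge c\operatorname{dist}(z,u^{-1}(0))^L$.
\end{theorem}

Every $W^{1,1}_{loc}$ solution of \eqref{ineq} with $V\in L^\infty_{loc}$ is continuous, so the theorem applies to it. The assumption on $V$ is optimal in the Lebesgue scale: in Example \ref{exp}, an arbitrary closed subset of a complex line in $\C^2$ is the zero set of a smooth solution with $V\in L^p_{loc}$ for all $p<\infty$.

Our second theorem is a similarity principle valid in every dimension. By a \emph{modification} we mean a proper holomorphic map between connected complex manifolds which is biholomorphic over the complement of a proper analytic subset.

\begin{theorem}\label{main2}
Let $u$ be as in Theorem \ref{main1}, and let $U\subset\subset\Omega$ be a domain. There is a modification $\pi:X\to U$, biholomorphic over $U\setminus u^{-1}(0)$, such that near each point of $X$, in suitable holomorphic coordinates $w$,
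$$u\circ\pi=w_1^{b_1}\cdots w_n^{b_n}\,v,$$
where the $b_j$ are nonnegative integers and $v$ is a continuous map into $\C^N\setminus\{0\}$.
\end{theorem}

For holomorphic $u$ this is Hironaka's theorem \cite{Hi}, which we use in the proof. It is natural to ask when the modification can be dispensed with. The answer depends on both the dimension and the smoothness of $u$.

\begin{theorem}\label{main3}
1). Let $u$ be as in Theorem \ref{main1} and $z_0\in\Omega$. Suppose either $n\le2$, or $u\in C^\infty(\Omega)$. Then $u=Mh$ near $z_0$, where $h$ is a holomorphic map into $\C^N$, and $M$ is a matrix function which is continuous off $u^{-1}(0)$ and tends to the identity at $z_0$.\\
2). For every $n\ge3$ and $k<\infty$, there is a map $u\in C^k(\C^n,\C^3)$ with $|\db u|\le K|u|$ for a constant $K$, such that no holomorphic map $h$ satisfies $C^{-1}|h|\le|u|\le C|h|$ near $0$ for any $C>0$.
\end{theorem}

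We next turn to scalar solutions and unbounded potentials. Pan and Zhang \cite[Theorem 1.2]{PZ1} showed that if $A\in L^{2n}_{loc}$ is assumed to be $\db$-closed, then on a pseudoconvex domain every scalar $H^1_{loc}$ solution of \eqref{eqn} equals $e^fh$, with $f\in W^{1,2n}_{loc}$ and $h$ holomorphic. The next theorem removes the closedness assumption from their classification and answers Question 2. The exponent $2$ in it is sharp, by Example \ref{exs}.

\begin{theorem}\label{main4}
Let $\Omega$ be a domain in $\C^n$ and $u:\Omega\to\C$, $u\not\equiv0$.\\
1). If $u\in H^1_{loc}(\Omega)$ and $\db u=Au$ for a $(0,1)$ form $A\in L^2_{loc}(\Omega)$, then $\db A=0$ on $\Omega$.\\
2). If $u$ is continuous and $|\db u|\le V|u|$ on $\Omega\setminus u^{-1}(0)$ with $V\in L^p_{loc}(\Omega)$, $p>2n$, then locally $u=e^fh$ with $f$ continuous and $h$ holomorphic. In particular, $u^{-1}(0)$ is a complex analytic variety.
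\end{theorem}

Theorem \ref{main1} identifies all sets from which solutions with bounded potentials continue uniquely. It also applies to pseudoholomorphic maps.

\begin{cor}\label{cor1}
Let $\Omega\subset\C^n$ be a pseudoconvex domain, $E\subset\Omega$ any subset, and $N\ge1$. There is a nontrivial continuous solution of \eqref{ineq} with $V\in L^\infty_{loc}(\Omega)$ vanishing on $E$ if and only if there is a nontrivial holomorphic function on $\Omega$ vanishing on $E$.
\end{cor}

\begin{cor}\label{cor2}
Let $f,g$ be $C^1$ pseudoholomorphic maps from a complex manifold into a manifold with a locally Lipschitz almost complex structure. Then $\{f=g\}$ is a complex analytic variety. In particular, so is every fiber of $f$.
\end{cor}

The main analytic step is Proposition \ref{hor}: H\"ormander's $L^2$ estimate holds with the weight $|u|^{-2m}$, although the complex Hessian of $\log|u|$ need not be bounded below. The bad part of this Hessian is the derivative of a bounded form. After an integration by parts, it is absorbed by the gradient term in the Morrey--Kohn--H\"ormander identity. The multiplier ideal methods of Nadel \cite{Na} and Demailly \cite{De} then become available and give Theorem \ref{main1}, much as they give Siu's theorem \cite{Siu} on Lelong numbers. They only determine $|u|$ up to a small loss in the exponent. We remove this loss in Section \ref{s6}, using the fact that the pullback of $u$ by a modification is close to holomorphic near each fiber.

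\section{Basic properties of solutions}

Write $\partial_j=\partial/\partial z_j$ and $\db_j=\partial/\partial\bar z_j$. Derivatives are taken in the sense of distributions, and a pointwise bound on $\db u$ includes the requirement that $\db u$ be locally integrable. Integrals are with respect to Lebesgue measure, $D_r\subset\C$ is the disc of radius $r$ about $0$, and $\Gamma$ is the fundamental solution of the Laplacian. We write $a\lesssim b$ if $a\le Cb$ holds \emph{locally}, and $a\approx b$ if $a\lesssim b\lesssim a$.

For a complex manifold $X$, let $\cS(X)$ be the set of continuous maps $u:X\to\C^N$ with $|\db u|\lesssim|u|$ a.e. Since $\Delta=4\sum\partial_j\db_j$, the condition $\db u\in L^p_{loc}$, $1<p<\infty$, implies $u\in W^{1,p}_{loc}$. Hence the elements of $\cS(X)$ are locally H\"older continuous with exponent $\frac12$, and every locally bounded solution of $|\db u|\lesssim|u|$ has a representative in $\cS(X)$.

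We use the one-dimensional theory in the following form.

\begin{lem}\cite[Proposition C and Lemma 2.1]{GR}\label{one}
Let $u:D_r\to\C^N$ be continuous, with $\db u=Au$ off $u^{-1}(0)$ for some $A\in L^p(D_r)$, $2<p\le\infty$. Then $\db u=Au$ on $D_r$. If $r\|A\|_{L^\infty}$ is smaller than a constant depending only on $N$, then $u=Mh$ on $D_r$, where $h$ is holomorphic, $M$ is continuous and $\|M-I\|\le\frac12$.
\end{lem}

The first assertion extends to domains in $\C^n$: apply it on almost every line parallel to a coordinate axis, and use Fubini's theorem. Therefore, in Theorem \ref{main1} and in Theorem \ref{main4} part 2), the inequality holds on all of $\Omega$. In particular, the map in Theorem \ref{main1} belongs to $\cS(\Omega)$.

\begin{lem}\label{pull}
Let $u$ be continuous with $|\db u|\le K|u|$ on $\Omega$, and let $F$ be a holomorphic map from an open subset of $\C^d$ into $\Omega$. Then
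$$|\db_j(u\circ F)|\le K|\partial_jF|\,|u\circ F|\ \ \text{a.e.},\qquad j=1,\dots,d.$$
In particular, the class $\cS$ is preserved under holomorphic pullback.
\end{lem}

\begin{proof}
Let $\rho_\delta$ be a standard radial mollifier and $u_\delta=u*\rho_\delta$. The inequality $|\db u_\delta|\le K|u|*\rho_\delta$ holds at every point, so
$|\db_j(u_\delta\circ F)|\le K|\partial_jF|\,(|u|*\rho_\delta)\circ F$. Both $u_\delta\to u$ and $|u|*\rho_\delta\to|u|$ locally uniformly. The lemma follows by taking a weak-$*$ limit.
\end{proof}

\begin{lem}\label{order}
Let $X$ be connected and $u\in\cS(X)$, $u\not\equiv0$. Then $u^{-1}(0)$ has measure zero. For each $x\in X$, the order $k=\ord_xu$ is finite, and in local coordinates $|u(z)|\approx|z-x|^k$ near $x$ on some complex line through $x$.
\end{lem}

\begin{proof}
By Lemmas \ref{one} and \ref{pull}, for every unit vector $\zeta$ we have $u(x+t\zeta)=M_\zeta(t)h_\zeta(t)$ on $D_r$, with $\|M_\zeta-I\|\le\frac12$ and $h_\zeta$ holomorphic and uniformly bounded. The radius $r$ is independent of $\zeta$ and locally uniform in $x$. Let $k$ be the least of the vanishing orders of the $h_\zeta$ at $0$. If $k=\infty$, then $u=0$ on the ball $B(x,r)$. This shows that the interior of $u^{-1}(0)$ is closed, hence empty, and then that $k<\infty$. The Schwarz lemma gives $|u|=O(|z-x|^k)$, and a minimizing $\zeta$ gives the required line. Finally, if $u(x)\ne0$, the zeros of $u$ on each line through $x$ are isolated in $B(x,r)$, so $u\ne0$ a.e. on $B(x,r)$. Such balls cover $X$.
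\end{proof}

The next identity is the common starting point for the scalar and the vector-valued cases. The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first entry.

\begin{lem}\label{hess}
Let $W$ be a smooth nowhere zero vector-valued map on an open subset of $\C^n$. Set $\varphi=\log|W|^2$ and $a_k=\langle\db_kW,W\rangle/|W|^2$, and let $\Pi$ be the orthogonal projection onto $W^\perp$. Then for $\xi\in\C^n$,
\begin{equation}\label{id}
\sum_{j,k}(\partial_j\db_k\varphi)\,\xi_j\bar\xi_k=\frac{\big|\Pi\sum_j\xi_j\partial_jW\big|^2-\big|\Pi\sum_j\bar\xi_j\db_jW\big|^2}{|W|^2}+2\re\sum_{j,k}(\partial_ja_k)\,\xi_j\bar\xi_k.
\end{equation}
\end{lem}

\begin{proof}
Let $b_j=\langle\partial_jW,W\rangle/|W|^2$. Then $\partial_j\varphi=b_j+\bar a_j$ and $\db_k\varphi=a_k+\bar b_k$. Differentiating $b_j$ and $a_k$ and subtracting, the second derivatives of $W$ cancel:
$$\db_kb_j-\partial_ja_k=\left(\frac{\langle\partial_jW,\partial_kW\rangle}{|W|^2}-b_j\bar b_k\right)-\left(\frac{\langle\db_kW,\db_jW\rangle}{|W|^2}-a_k\bar a_j\right).$$
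Substitute this into $\partial_j\db_k\varphi=\db_kb_j+\overline{\partial_ka_j}$, multiply by $\xi_j\bar\xi_k$, and sum.
\end{proof}

\section{Zero sets for the target dimension $N=1$}

\begin{proof}[Proof of Theorem \ref{main4}:]
1). For $0<\epsilon<1$, set $\varphi_\epsilon=\log(|u|^2+\epsilon^2)$ and
$$a_\epsilon=\sum_ja_{\epsilon,j}\,d\bar z_j=\frac{\bar u\,\db u}{|u|^2+\epsilon^2},\qquad P_\epsilon=\frac{\epsilon|\partial u|}{|u|^2+\epsilon^2},\qquad Q_\epsilon=\frac{\epsilon|\db u|}{|u|^2+\epsilon^2}.$$
We have
\begin{equation}\label{two}
\frac14\Delta\varphi_\epsilon=P_\epsilon^2-Q_\epsilon^2+2\re\sum_j\partial_ja_{\epsilon,j},\qquad
\db a_\epsilon=\frac{\epsilon^2\,\db\bar u\wedge\db u}{(|u|^2+\epsilon^2)^2}.
\end{equation}
For smooth $u$, the first identity is the trace of \eqref{id} with $W=(u,\epsilon)$, and the second is a direct computation. Both extend to $u\in H^1_{loc}$ by approximation. Indeed, for fixed $\epsilon$, the function $\varphi_\epsilon$ is Lipschitz in $u$, and the remaining expressions are linear or quadratic in $\nabla u$ with coefficients that are bounded continuous functions of $u$. The equation gives $|a_\epsilon|\le|A|$, $Q_\epsilon\le|A|$, and $Q_\epsilon\to0$ a.e. Thus $Q_\epsilon\to0$ in $L^2_{loc}$ as $\epsilon\to0$.

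We claim that $\varphi_\epsilon$ is bounded in $L^1_{loc}$. Choose a compact set $E\subset\Omega$ of positive measure on which $|u|$ has a positive lower bound, and any domain $\Omega'$ with $E\subset\Omega'\subset\subset\Omega$. The functions
$$g_\epsilon=\Gamma*(1_{\Omega'}Q_\epsilon^2)-2\re\sum_j(\partial_j\Gamma)*(1_{\Omega'}a_{\epsilon,j})$$
are bounded in $L^1(\Omega')$. By \eqref{two}, the functions $\frac14\varphi_\epsilon+g_\epsilon$ are subharmonic on $\Omega'$. Their positive parts are bounded in $L^1(\Omega')$, so they are locally uniformly bounded above. Their integrals over $E$ are bounded below, so no sequence of them tends to $-\infty$ locally uniformly. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho2}, they are bounded in $L^1_{loc}(\Omega')$. This proves the claim.

The claim implies $u\ne0$ a.e., and so $a_\epsilon\to A$ in $L^2_{loc}$. Testing the first identity in \eqref{two} against nonnegative cutoff functions, we also see that $P_\epsilon$ is bounded in $L^2_{loc}$. The second identity now gives $|\db a_\epsilon|\le CP_\epsilon Q_\epsilon\to0$ in $L^1_{loc}$. Hence $\db A=0$.

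2). We may assume $p<\infty$. As noted after Lemma \ref{one}, $\db u=Au$ on $\Omega$ with $A\in L^p_{loc}$. Thus $u\in W^{1,p}_{loc}$, and $\db A=0$ by part 1). On a ball, solve $\db f=A$. Then $f\in W^{1,p}_{loc}\subset C^0$, and $e^{-f}u$ is holomorphic.
\end{proof}

\begin{example}\label{exs}
The function $u=z_1+\bar z_2$ on $\C^2$ satisfies $\db u=Au$ with $A=(z_1+\bar z_2)^{-1}d\bar z_2$. This form belongs to $L^p_{loc}$ for all $p<2$. It is not $\db$-closed, since $\db_1(z_1+\bar z_2)^{-1}$ is a nonzero measure carried by $u^{-1}(0)$.
\end{example}

\section{An $L^2$ estimate for $\db$ with the weight $|u|^{-2m}$}

When $N\ge2$, the form $\langle\db u,u\rangle/|u|^2$ is in general not $\db$-closed, even away from the zeros of $u$, so it does not produce an integrating factor. We shall instead construct holomorphic functions adapted to $u$ by means of the following estimate.

\begin{pro}\label{hor}
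Let $B\subset\C^n$ be a ball of radius $r$ and $m>0$. On a connected neighborhood of $\overline B$, let $u\not\equiv0$ be a continuous map with $|\db u|\le K|u|$, and let $\psi\not\equiv-\infty$ be plurisubharmonic. For every $\db$-closed $(0,1)$ form $g$ on $B$ for which the right hand side below is finite, there is $\eta\in L^2(B)$ with $\db\eta=g$ and
$$\int_B\frac{|\eta|^2}{|u|^{2m}}e^{-\psi}\le C\int_B\frac{|g|^2}{|u|^{2m}}e^{-\psi}.$$
The constant $C$ depends only on $m$, $K$ and $r$.
\end{pro}

\begin{proof}
Assume $B$ is centered at $0$. We first treat a smooth $\psi$, with $u$ replaced by a smooth nowhere zero map $W$ satisfying $|\db W|\le\kappa|W|$ on $\overline B$. In the notation of Lemma \ref{hess}, let
$$\Phi=m\varphi+\psi+\lambda|z|^2,\qquad\lambda=(2m^2+m)\kappa^2+2.$$
Let $\|\cdot\|$ be the norm of $L^2(B,e^{-\Phi})$, and $\db^*$ the corresponding adjoint. A form $\alpha=\sum\alpha_jd\bar z_j$, smooth on $\overline B$, lies in the domain of $\db^*$ exactly when $\sum\bar z_j\alpha_j=0$ on $\partial B$. In that case $\db^*\alpha=-e^\Phi\sum\partial_j(e^{-\Phi}\alpha_j)$. The Morrey--Kohn--H\"ormander identity (\cite{Ho1}, \cite[Proposition 4.3.1]{CS}), whose boundary term is nonnegative on a ball, gives
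\begin{equation}\label{mkh}
\|\db\alpha\|^2+\|\db^*\alpha\|^2\ge G^2+\int_B\sum_{j,k}(\partial_j\db_k\Phi)\,\alpha_j\bar\alpha_k\,e^{-\Phi},\qquad G^2:=\sum_{j,k}\|\db_j\alpha_k\|^2.
\end{equation}
By \eqref{id}, the integral in \eqref{mkh} is at least $(\lambda-m\kappa^2)\|\alpha\|^2-2m|T|$, where
$$T=\int_B\sum_{j,k}(\partial_ja_k)\,\alpha_j\bar\alpha_k\,e^{-\Phi}.$$
Integrate by parts in $T$. The boundary term vanishes because $\sum\bar z_j\alpha_j=0$ on $\partial B$, and we obtain
$$T=\int_B(\db^*\alpha)\sum_ka_k\bar\alpha_k\,e^{-\Phi}-\int_B\sum_{j,k}a_k\,\alpha_j\,\overline{\db_j\alpha_k}\,e^{-\Phi}.$$
The derivatives of the weight occur only inside $\db^*\alpha$, and the other derivatives of $\alpha$ are those contained in $G$. Since $\sum|a_k|^2\le\kappa^2$,
$$2m|T|\le2m\kappa\|\alpha\|\left(\|\db^*\alpha\|+G\right)\le\|\db^*\alpha\|^2+G^2+2m^2\kappa^2\|\alpha\|^2.$$
With our choice of $\lambda$, \eqref{mkh} yields $\|\db\alpha\|^2+2\|\db^*\alpha\|^2\ge2\|\alpha\|^2$. Hence
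$$\|\alpha\|^2\le\|\db\alpha\|^2+\|\db^*\alpha\|^2.$$
By the density lemma \cite[Lemma 4.3.2]{CS}, this holds for all $\alpha$ in the domains of both $\db$ and $\db^*$. H\"ormander's duality argument then provides a solution of $\db\eta=g$ with $\|\eta\|\le\|g\|$, and so
\begin{equation}\label{sm}
\int_B|\eta|^2|W|^{-2m}e^{-\psi}\le e^{\lambda r^2}\int_B|g|^2|W|^{-2m}e^{-\psi}.
\end{equation}

In the general case, for small $\delta>0$ put
$$\epsilon_\delta=\delta+\sup\{|u(z)-u(\zeta)|:z\in\overline B,\ |z-\zeta|\le\delta\},\qquad W_\delta=(u*\rho_\delta,\epsilon_\delta),\qquad\psi_\delta=\psi*\rho_\delta.$$
As $\delta\downarrow0$, we have $\epsilon_\delta\downarrow0$ and $\psi_\delta\downarrow\psi$. Moreover, on $\overline B$,
$$\tfrac12|u|\le|W_\delta|\le|u|+2\epsilon_\delta,\qquad|\db W_\delta|\le K(|u|+\epsilon_\delta)\le3K|W_\delta|.$$
Apply \eqref{sm} to $W_\delta$ and $\psi_\delta$, with $\kappa=3K$. The resulting solutions $\eta_\delta$ satisfy, for $\delta\le\delta'$,
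$$\int_B|\eta_\delta|^2(|u|+2\epsilon_{\delta'})^{-2m}e^{-\psi_{\delta'}}\le4^me^{\lambda r^2}\int_B|g|^2|u|^{-2m}e^{-\psi}.$$
They are thus bounded in $L^2(B)$. A weak limit $\eta$ along a sequence $\delta\to0$ solves $\db\eta=g$ and satisfies the same inequality for every $\delta'$. Let $\delta'\to0$ and use monotone convergence.
\end{proof}

\section{Zero sets for bounded potentials for $N\ge1$}

Let $X$ be a connected complex manifold of dimension $n$, and $u\in\cS(X)$, $u\not\equiv0$. Following Nadel \cite{Na}, for $m\in\mathbb Z^+$ let $\cJ_m(u)\subset\cO_X$ be the ideal sheaf of holomorphic germs $f$ for which $|f|^2|u|^{-2m}$ is locally integrable. For a coherent ideal sheaf $\mathcal I$ with local generators $f_1,\dots,f_q$, write $|\mathcal I|=(\sum|f_i|^2)^{1/2}$. This is well defined up to $\approx$. We refer to \cite{GRe} for standard facts on coherent sheaves.

The next proposition adapts Nadel's coherence theorem and Demailly's approximation theorem \cite{De} to our weights. For plurisubharmonic weights with H\"older continuous exponential, two-sided bounds of this kind appear in \cite{BFJ}.

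\begin{pro}\label{mult}
For every $m>2n$, the sheaf $\cJ_m(u)$ is coherent, and
\begin{equation}\label{tame}
|u|^{m+2}\lesssim|\cJ_m(u)|\lesssim|u|^{m-2n}.
\end{equation}
\end{pro}

\begin{proof}
Work on a relatively compact coordinate ball $B$. Let $H$ be the Hilbert space of holomorphic functions $F$ on $B$ with $\|F\|_H^2=\int_B|F|^2|u|^{-2m}<\infty$. By the strong Noetherian property, the subsheaf $\cJ'\subset\cJ_m(u)$ generated by $H$ is coherent. Let $x\in B$ and $f\in\cJ_m(u)_x$. Choose a cutoff function $\chi$ with small support, equal to $1$ near $x$. Apply Proposition \ref{hor} to $g=f\db\chi$ and $\psi=2(n+l)\log|z-x|$, $l\in\mathbb Z^+$. The solution $\eta$ is holomorphic near $x$ and vanishes there to order greater than $l$, while $\chi f-\eta\in H$. Thus $f\in\cJ'_x+\mathfrak m_x^{l+1}$ for all $l$, where $\mathfrak m_x$ is the maximal ideal. By Krull's theorem $f\in\cJ'_x$. Hence $\cJ_m(u)=\cJ'$ is coherent.

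Fix a ball $B'\subset\subset B$. By H\"older continuity there is $c>0$ with the following property: if $x\in B'$, $t=|u(x)|>0$ and $\rho=ct^2$, then $B(x,\rho)\subset B$ and $t/2\le|u|\le2t$ on $B(x,\rho)$. The mean value inequality gives, for $F\in H$,
$$|F(x)|^2\le C\rho^{-2n}t^{2m}\|F\|_H^2\le Ct^{2m-4n}\|F\|_H^2.$$
This proves the upper bound in \eqref{tame} where $u\ne0$, and hence everywhere by continuity.

For the lower bound, fix generators of $\cJ_m(u)$ near $\overline{B'}$. Each $F\in H$ is bounded on $B'$ by a multiple of $|\cJ_m(u)|$. By the uniform boundedness principle,
\begin{equation}\label{ub}
|F(x)|\le C\|F\|_H\,|\cJ_m(u)|(x),\qquad F\in H,\ x\in B'.
\end{equation}
With $x,t,\rho$ as above, take $\chi\in C_c^\infty(B(x,\rho))$ with $0\le\chi\le1$, $\chi=1$ on $B(x,\rho/2)$ and $|\db\chi|\le C/\rho$. Proposition \ref{hor}, with $\psi=2n\log|z-x|$, gives $\eta$ such that $\db\eta=\db\chi$ and
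$$\int_B|\eta|^2|u|^{-2m}|z-x|^{-2n}\le C\rho^{-2}t^{-2m}.$$
In particular $\eta(x)=0$. So $F=\chi-\eta\in H$ satisfies $F(x)=1$ and $\|F\|_H\le Ct^{-m-2}$, with $C$ independent of $x$. Now \eqref{ub} gives $t^{m+2}\le C|\cJ_m(u)|(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}:]
By \eqref{tame}, $u^{-1}(0)$ is the zero set of the coherent ideal sheaf $\cJ_{2n+1}(u)$, and is therefore analytic. Also $|u|\gtrsim|\cJ_{2n+1}(u)|$, so part 2) follows from the \L ojasiewicz inequality for holomorphic maps. Next, \eqref{tame} and Lemma \ref{order} imply
$$(m-2n)\ord_zu\le\ord_z\cJ_m(u)\le(m+2)\ord_zu.$$
Given $k$, choose $m>2n$ with $(m+2)(k-1)<(m-2n)k$. Since orders are integers, $\ord_zu\ge k$ if and only if $\ord_z\cJ_m(u)\ge(m-2n)k$. The latter condition defines an analytic set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}:]
If $u\not\equiv0$ vanishes on $E$, then $E$ lies in a proper analytic subset of $\Omega$. By Cartan's Theorem A, a nontrivial holomorphic function on $\Omega$ vanishes on that subset. The converse is clear.
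\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}:]
The set $\{f=g\}$ is closed. Near one of its points, regard $f$ and $g$ as maps into $(\mathbb R^{2N},J)$. Choose real linear isomorphisms $\Psi(y):\mathbb R^{2N}\to\C^N$, Lipschitz in $y$, with $\Psi(y)J(y)=i\Psi(y)$. The Lipschitz map $u=\Psi(f)(f-g)$ satisfies, a.e. and for unit tangent vectors $\xi$,
$$du(i\xi)-i\,du(\xi)=\Psi(f)\big(J(f)-J(g)\big)dg(\xi)+O(|f-g|)=O(|u|).$$
Hence Theorem \ref{main1} applies, unless $u\equiv0$. For the fibers, take $g$ constant.
\end{proof}

In contrast with Theorem \ref{main4}, no finite Lebesgue exponent suffices when $N\ge2$.

\begin{example}\label{exp}
Let $E\subset\C$ be any closed set. Choose a smooth function $\rho\ge0$ with $\rho^{-1}(0)=E$, and let $g=e^{-1/\rho}$, extended by $0$ on $E$. The smooth map $u(z)=(z_1,g(z_2))$ on $\C^2$ has zero set $\{0\}\times E$. For every $\epsilon\in(0,1)$ we have $|\db g|\lesssim\rho^{-2}g\lesssim g^{1-\epsilon}$, and thus
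$$V:=\frac{|\db u|}{|u|}\lesssim|u|^{-\epsilon}\le|z_1|^{-\epsilon}.$$
Consequently $V\in L^p_{loc}(\C^2)$ for all $p<\infty$.
\end{example}

\section{Proof of Theorem \ref{main2}}\label{s6}

We use Hironaka's theorem in the following form (\cite{Hi}, \cite[Theorem 2.0.3]{Wl}). If $\mathcal I\ne0$ is a coherent ideal sheaf on a connected complex manifold $X$, there is a modification $\mu:X'\to X$, biholomorphic away from the zero set of $\mathcal I$, such that $\mathcal I\cO_{X'}$ is locally generated by a monomial in suitable coordinates. We say that $\mu$ \emph{principalizes} $\mathcal I$. A modification which principalizes a product of ideals makes each factor locally generated by a monomial.

We need four lemmas. The first removes the hypersurface part of the zero set.

\begin{lem}\label{div}
Let $X$ be connected and $u\in\cS(X)$, $u\not\equiv0$. Locally $u=sv$, where $s$ is a holomorphic function, $v\in\cS$, and $v^{-1}(0)$ is empty or of codimension at least $2$. The factors are unique up to multiplication by a nowhere zero holomorphic function.
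\end{lem}

\begin{proof}
Suppose $u$ vanishes on a hypersurface germ $\{f=0\}$ at $x=0$. We may take $f$ to be an irreducible Weierstrass polynomial in $z_n$. Choose a small polydisc $P'\times D_r$ such that $|f|\ge c>0$ on $P'\times\partial D_r$, and such that Lemma \ref{one} gives $u(z',\cdot)=Mh$ on $D_{2r}$ for each $z'\in P'$. For $z'$ outside the discriminant locus, the zeros of $f(z',\cdot)$ are simple, and $h$ vanishes at them. The maximum principle for $h/f(z',\cdot)$ then shows that $u/f$ is essentially bounded on $P'\times D_r$.

The identity $\db(u/f)=(\db u)/f$ holds off $\{f=0\}$, and its right hand side is bounded. To extend it across $\{f=0\}$, multiply by $\chi(|f|/\epsilon)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The gradient of this cutoff tends to $0$ in $L^1_{loc}$, since $df/f\in L^1_{loc}$. Thus $u/f\in\cS$.

As $\ord_x(u/f)<\ord_xu$, finitely many such divisions lead to a map $v\in\cS$ whose zero set contains no hypersurface germ at $x$. By Theorem \ref{main1}, this set has codimension at least $2$ near $x$. If $sv=s'v'$ are two such factorizations, then $s/s'$ and $s'/s$ are locally bounded outside an analytic set of codimension at least $2$, and hence are holomorphic.
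\end{proof}

We call $u=sv$ the \emph{reduced factorization} of $u$. The functions $s$ generate an invertible ideal sheaf $\cD(u)$. The sets $v^{-1}(0)$ patch together to form an analytic set $\Sigma(u)$. Although $v$ is only defined locally and up to holomorphic units, the sheaves $\cJ_m(v)$ are globally defined, and all the preceding results apply to $v$. For a modification $\mu$, uniqueness in Lemma \ref{div} gives
\begin{equation}\label{mono}
\Sigma(u\circ\mu)=\Sigma(v\circ\mu)\subset\mu^{-1}(\Sigma(u)).
\end{equation}
Our goal is to make this set empty. Put
$$\theta_m=\frac{m-2n}{m+2},\qquad m>2n,$$
and note that $\theta_m\to1$ as $m\to\infty$.

\begin{lem}\label{almost}
Let $\mu:X'\to X$ be a modification such that $\cJ_m(v)\cO_{X'}$ is locally principal, and let $v\circ\mu=s'v'$ be the reduced factorization. Then
$$|s'|\lesssim|v\circ\mu|^{\theta_m}\qquad\text{and}\qquad|v'|\gtrsim|v\circ\mu|^{1-\theta_m}.$$
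\end{lem}

\begin{proof}
If $g$ is a local generator, then $|s'v'|^{m+2}\lesssim|g|\lesssim|v\circ\mu|^{m-2n}$ by \eqref{tame}. So $(s')^{m+2}/g$ is locally bounded outside the zero set of $v'$, and is therefore holomorphic. This gives the first inequality. The second follows from it and from $|v\circ\mu|=|s'||v'|$.
\end{proof}

The next lemma is the source of the gain which compensates for the loss $1-\theta_m$.

\begin{lem}\label{fiber}
Let $u\in\cS$ near $p\in\C^n$. Near $0\in\C^d$, let $F=p+\sigma G$, where $G$ is a holomorphic map into $\C^n$ and $\sigma$ is a nonconstant monomial. Suppose $u\circ F=sv$, with $s\not\equiv0$ holomorphic and $v\in\cS$. Then there is a holomorphic map $h$ near $0$ such that $|v-h|\le C|\sigma|^{1/2}$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_l$ be the variables which divide $\sigma$. By Lemma \ref{pull},
\begin{equation}\label{dv}
|\db_jv|\le K|\partial_jF|\,|v|\ \ \text{a.e.}
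\end{equation}
Hence the form $\beta=\sum\beta_jd\bar w_j=\sigma^{-1}\db v$ satisfies
$$|\beta_j|\le C|w_j|^{-1}\ \ (j\le l),\qquad|\beta_j|\le C\ \ (j>l).$$
It is locally integrable, and $\db$-closed off $\{\sigma=0\}$. Let $\chi_\epsilon=\prod_{i\le l}\chi(|w_i|/\epsilon)$, with $\chi$ as in Lemma \ref{div}. The form $\db(\chi_\epsilon\beta)=\db\chi_\epsilon\wedge\beta$ only involves the products $(\db_i\chi_\epsilon)\beta_j$ with $i\ne j$, and these have $L^1$ norm $O(\epsilon)$. Thus $\db\beta=0$ in a full neighborhood of $0$.

By the Dolbeault lemma for currents, $\beta=\db\eta$ on a small polydisc $P$. Then $\Delta\eta=4\sum\partial_j\beta_j$, so $\eta-4\sum(\partial_j\Gamma)*(1_P\beta_j)$ is harmonic on $P$. Integrating first in the variables other than $\zeta_j$, we have
$$\int_{\zeta\in P}\frac{1}{|\zeta_j||\zeta-w|^{2d-1}}\le C\int_{|\zeta_j|<1}\frac{1}{|\zeta_j||\zeta_j-w_j|}\le C\left(1+\big|\log|w_j|\big|\right).$$
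It follows that $|\eta|\le C(1+|\log|\sigma||)$ near $0$. The map $h=v-\sigma\eta$ is holomorphic and has the required property.
\end{proof}

The last lemma collects standard facts about generic level sets.

\begin{lem}\label{gen}
Let $\tau$ be a holomorphic function on a complex manifold $X$, and $X_t=\tau^{-1}(t)$. Outside a null set of $t\in\C$, the value $t$ is regular and each of the following holds.\\
1). A given analytic set of codimension at least $c$ in $X$ meets $X_t$ in a set of codimension at least $c$ in $X_t$.\\
2). A given ideal sheaf which is locally generated by a monomial restricts to such a sheaf on $X_t$.\\
3). Given a proper holomorphic map $\mu:X'\to X$ from a manifold and an invertible sheaf $\mathcal L$ on $X'$, the set $X'_t=\mu^{-1}(X_t)$ is a manifold and the restriction map $\mu_*\mathcal L\to\mu_*(\mathcal L|_{X'_t})$ is surjective.
\end{lem}

\begin{proof}
Apply Sard's theorem to $\tau$, to $\tau\circ\mu$, and to the restrictions of $\tau$ to the strata of the analytic set and to the intersections of coordinate hyperplanes in countably many charts. This proves everything except the surjectivity. For that, consider the exact sequence
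$$0\longrightarrow\mathcal L\xrightarrow{\ \tau\circ\mu-t\ }\mathcal L\longrightarrow\mathcal L|_{X'_t}\longrightarrow0.$$
It identifies the cokernel of the restriction map with the kernel $\mathcal K_t$ of multiplication by $\tau-t$ on $R^1\mu_*\mathcal L$. The latter sheaf is coherent by Grauert's theorem, and the $\mathcal K_t$ are coherent subsheaves with disjoint supports. By the strong Noetherian property, only finitely many of these supports meet a given compact set. So $\mathcal K_t=0$ for all but countably many $t$.
\end{proof}

For a modification $\pi$ of a domain on which $u$ is defined, set $S(\pi)=\pi(\Sigma(u\circ\pi))$. This set is analytic by Remmert's proper mapping theorem. By \eqref{mono}, $S(\pi\circ\mu)\subset S(\pi)$ for every further modification $\mu$.

\begin{pro}\label{step}
Let $u\in\cS(\Omega)$, $u\not\equiv0$, and let $\pi:X\to\Omega$ be a modification. For each irreducible component $S_0$ of $S=S(\pi)$, there is a modification $\mu:X'\to X$, biholomorphic away from $\pi^{-1}(S)$, such that $S_0\not\subset S(\pi\circ\mu)$.
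\end{pro}

\begin{proof}
Let $k=\dim S_0$. Near a point of $S_0$ at which $S$ is smooth, choose holomorphic coordinates $z=(z',z'')\in\C^k\times\C^{n-k}$ in which $S=S_0=\{z''=0\}$. Let $P=P'\times P''$ be a polydisc about that point, relatively compact in the chart. Write $u\circ\pi=sv$ for the reduced factorization. All ideals principalized below are trivial away from the preimage of $S$.
\medskip

\noindent\emph{Step 1. A lower bound for $v$.} The components of $z''\circ\pi$ vanish on the zero set of $\cJ_{2n+1}(v)$. By \eqref{tame}, the Nullstellensatz and the compactness of $\pi^{-1}(\overline P)$, there is $L$ with
$$|v|\gtrsim|\cJ_{2n+1}(v)|\gtrsim|z''\circ\pi|^L\ \ \text{on}\ \ \pi^{-1}(P).$$
Choose $m$ with $(1-\theta_m)L\le\frac14$, and principalize the product of $\cJ_m(v)$ and the pullback of the ideal sheaf of $S$. Denote the new manifold, map and reduced factorization again by $X$, $\pi$ and $sv$, keeping $S$ and $S_0$ unchanged. The components of $z''\circ\pi$ now locally generate the same ideal as a monomial $\sigma$, and Lemma \ref{almost} gives
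\begin{equation}\label{low}
|v|\gtrsim|\sigma|^{1/4}\ \ \text{on}\ \ \pi^{-1}(P).
\end{equation}

\noindent\emph{Step 2. A sequence of ideals, and a slice.} For every $m>2n$, let $\mu_m:X_m\to X$ principalize $\cJ_m(v)$, and put
$$\cD_m=\cD(v\circ\mu_m),\qquad\cC_m=(\mu_m)_*\cD_m\subset(\mu_m)_*\cO_{X_m}=\cO_X.$$
Then $\cC_m$ is a coherent ideal sheaf, equal to $\cO_X$ where $v\ne0$. Since $\mu_m$ is proper and onto, Lemma \ref{almost} gives
\begin{equation}\label{cm}
|\cC_m|\lesssim|v|^{\theta_m}.
\end{equation}
Let $\nu_m:X'_m\to X$ principalize $\cC_m$. We shall show that $\nu_m$ has the desired property for large $m$.

For $t\in P'$, let $Y=\pi^{-1}(\{t\}\times P'')$, $Y_m=\mu_m^{-1}(Y)$ and $Y'_m=\nu_m^{-1}(Y)$. Choose the coordinates $t_1,\dots,t_k$ of $t$ successively by Lemma \ref{gen}. At each stage only countably many null sets must be avoided, so we can arrange the following for all $m$ at once. (When $k=0$ there is nothing to choose.)
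\begin{itemize}
\item[(a)] $Y$, $Y_m$ and $Y'_m$ are manifolds, and the pullback of $u$ to each has a nowhere dense zero set.
\item[(b)] On $Y$, the function $\sigma$ is locally a monomial, up to a unit.
\item[(c)] $\Sigma(v\circ\nu_m)\cap Y'_m$ has codimension at least $2$ in $Y'_m$.
\item[(d)] The restriction map $\cC_m\to(\mu_m)_*(\cD_m|_{Y_m})$ is surjective.
\end{itemize}
Let $p=(t,0)\in S_0$. The fiber $E=\pi^{-1}(p)$ is a compact subset of $Y$.
\medskip

\noindent\emph{Step 3. For large $m$, $|\cC_m|\approx|v|$ on a neighborhood of $E$ in $Y$.} Let $q\in E$, so that $\sigma(q)=0$. By (a) and (b), Lemma \ref{fiber} applies to $F=\pi|_Y$ at $q$. Together with \eqref{low}, it gives a holomorphic map $h$ on a small neighborhood $O_q$ of $q$ in $Y$ such that
$$|v-h|\le C|\sigma|^{1/2}\le C'|\sigma|^{1/4}|v|\le\tfrac12|v|.$$
Thus $|h|\approx|v|$ on $O_q$. Neither $h$ nor $O_q$ depends on $m$.

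Let $s_m$ be a local generator of $\cD_m$. Each component $h_i$ of $h$ satisfies $|h_i\circ\mu_m|\lesssim|s_m|$ on $\mu_m^{-1}(O_q)\subset Y_m$. By (a) and Riemann's extension theorem, $h_i\circ\mu_m$ is a section of $\cD_m|_{Y_m}$ there. By (d), $h_i$ is locally the restriction to $Y$ of a section of $\cC_m$. Combining this with \eqref{cm}, we get
\begin{equation}\label{sand}
|h|\lesssim|\cC_m|\lesssim|h|^{\theta_m}\ \ \text{on}\ \ O_q,\ \ \text{for every}\ m>2n.
\end{equation}
Now principalize the ideal generated by the $h_i$ on $O_q$. Over a smaller neighborhood $O'_q\subset\subset O_q$ of $q$, finitely many charts suffice, so the exponents of the resulting monomials $w^b$ are bounded by some number $b_*$. Suppose $(1-\theta_m)b_*<1$. A holomorphic function which is $\lesssim|w^b|^{\theta_m}$ vanishes along $\{w_j=0\}$ to order at least $\theta_mb_j>b_j-1$. It is therefore divisible by $w^b$. So \eqref{sand} improves to $|\cC_m|\approx|h|\approx|v|$ on $O'_q$ for all large $m$. Finitely many $O'_q$ cover $E$, and the assertion follows.
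\medskip

\noindent\emph{Step 4. Conclusion.} Fix such an $m$. Near a point of $\nu_m^{-1}(E)$, let $g$ generate $\cC_m\cO_{X'_m}$, and let $v\circ\nu_m=s'v'$ be the reduced factorization. On $Y'_m$ we have $|g|\approx|s'||v'|$ by Step 3. By (a), $g/s'$ is holomorphic on $Y'_m$ near that point, with $|g/s'|\approx|v'|$. By (c), the zero set of this single holomorphic function has codimension at least $2$, and so is empty. Hence $v'$ has no zeros on $\nu_m^{-1}(E)$. This means $p\notin S(\pi\circ\nu_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}:]
Start with the identity map of $\Omega$. Suppose we have a modification $\pi$ of a domain $\Omega'$ with $U\subset\subset\Omega'\subset\Omega$ and $\dim S(\pi)=k\ge0$. Choose a domain $\Omega''$ with $U\subset\subset\Omega''\subset\subset\Omega'$. Only finitely many $k$-dimensional components of $S(\pi)$ meet $\Omega''$. Apply Proposition \ref{step} in turn to each of them that is still present, and then restrict to $\Omega''$. The new set $S(\pi)$ has dimension less than $k$, and is empty if $k=0$.

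After finitely many rounds, $\Sigma(u\circ\pi)=\emptyset$. That is, locally $u\circ\pi=sv$ with $v$ nowhere zero. Finally, principalize $\cD(u\circ\pi)$ and restrict to $U$. Every modification used is biholomorphic over the complement of $u^{-1}(0)$.
\end{proof}

\section{The similarity principle for $n=2$ and for smooth solutions}

\begin{proof}[Proof of Theorem \ref{main3} part 1):]
Let $z_0=0$. Take $\pi:X\to U$ as in Theorem \ref{main2}, with $U$ a small ball about $0$. Put $E=\pi^{-1}(0)$ and $\cD=\cD(u\circ\pi)$, and write locally $u\circ\pi=sv$ with $v$ nowhere zero. Let $\mathfrak a=(\pi_*\cD)_0$, an ideal of $\cO_0$. It suffices to find $h\in\mathfrak a^{\oplus N}$ such that
\begin{equation}\label{match}
(h\circ\pi)/s=v\ \ \text{on}\ \ E.
\end{equation}
Indeed, $|u-h|/|u|$ then lifts to a continuous function near $E$ which vanishes on $E$. As $\pi$ is proper, $|u-h|\le\epsilon|u|$ near $0$ for every $\epsilon>0$. We may then take $M=I+(u-h)h^*/|h|^2$ where $u\ne0$, and $M=I$ elsewhere.
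\medskip

\noindent\emph{The case $u\in C^\infty$.} Let $\hat u=\sum_\alpha\partial^\alpha u(0)z^\alpha/\alpha!\in\C[[z]]^N$ be the holomorphic part of the Taylor series of $u$. Given $q\in E$, choose coordinates centered at $q$ and the generator $s=w^b$. Then $\hat u\circ\pi$ is the holomorphic part of the Taylor series of $u\circ\pi$ at $q$. The smooth map $u\circ\pi$ vanishes to order at least $b_j$ along $\{w_j=0\}$, so $w^b$ divides $\hat u\circ\pi$. Since also $u\circ\pi=w^bv(q)+o(|w|^{b_1+\dots+b_n})$, we have
\begin{equation}\label{formal}
\hat u\circ\pi=w^b\big(v(q)+\text{terms of positive degree}\big).
\end{equation}

Let $\mathfrak m\subset\cO_0$ be the maximal ideal and $\mathcal F=\cO_X/\cD$. By \eqref{formal} and Krull's theorem, the truncation of $\hat u$ modulo $\mathfrak m^l$ pulls back to zero in $\mathcal F/\mathfrak m^l\mathcal F$ at every point of $E$, for every $l$. Grauert's comparison theorem \cite[Chapter III, Theorem 3.1]{BS} identifies the $\mathfrak m$-adic completion of $(\pi_*\mathcal F)_0$ with $\varprojlim H^0(E,\mathcal F/\mathfrak m^l\mathcal F)$. So each component of $\hat u$ maps to zero in this completion. Completing the exact sequence of finite $\cO_0$-modules
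$$0\longrightarrow\mathfrak a\longrightarrow\cO_0\longrightarrow(\pi_*\mathcal F)_0,$$
we find that $\hat u=\sum_ic_if_i$, a finite sum with $f_i\in\mathfrak a$ and $c_i\in\C[[z]]^N$. Set $h=\sum_ic_i(0)f_i$. Dividing \eqref{formal} by $w^b$ and comparing constant terms gives \eqref{match}.
\medskip

\noindent\emph{The case $n\le2$.} If $E$ is a single point $q$, as it is when $n=1$, then $\pi$ is biholomorphic near $q$ and we take $h\circ\pi=s\,v(q)$. Otherwise, after shrinking $U$, the map $\pi$ is a finite composition of blow-ups of points lying over $0$ (see \cite[Chapter III]{BHPV}). Thus $E$ is a connected union of smooth rational curves $E_i$, we have $H^1(X,\cO_X)=0$, and a line bundle on $X$ is determined by its degrees on the $E_i$.

Regard $v$ as a continuous section of $\cD^{\oplus N}$. In coordinates in which $E_i=\{w_2=0\}$, we have $|\partial_1\pi|\lesssim|w_2|$, and so $|\db_1v|\lesssim|w_2|$ as in \eqref{dv}. Letting $w_2\to0$, we see that $v|_{E_i}$ is holomorphic. It is nowhere zero, so $d_i:=\deg\cD|_{E_i}\ge0$. Choose disjoint holomorphic discs in $X$, of which $d_i$ meet $E_i$, each crossing $E$ once, transversally and at a smooth point. After shrinking $U$ again, they define a closed smooth curve $R\subset X$ without compact components. Comparing degrees gives $\cD\cong\cO_X(R)$. So $\cD$ has a section $f$ with divisor $R$, and there is an exact sequence
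$$0\longrightarrow\cO_X\xrightarrow{\ f\ }\cD\longrightarrow\cD|_R\longrightarrow0.$$
Since $R$ is Stein and $H^1(X,\cO_X)=0$, some holomorphic section $g$ of $\cD^{\oplus N}$ agrees with $v$ on the finite set $R\cap E$. Then $(v-g)/f$ is continuous on $E$ and holomorphic on each $E_i$, and hence is a constant vector $c$. The section $g+cf$ defines $h\in\mathfrak a^{\oplus N}$ satisfying \eqref{match}.
\end{proof}

In dimension three there is an obstruction coming from the classical Cayley--Bacharach relation. The following example proves Theorem \ref{main3} part 2). For $n>3$, let $u$ be independent of the remaining variables.

\begin{example}\label{excb}
Fix an integer $d\ge\max(k,4)$, and let $\Lambda=\{(x,y)\in\C^2:x^d=y^d=1\}$. Choose $\chi\in C_c^\infty(\C^2)$ equal to $1$ near $(1,1)$ and to $0$ near the other points of $\Lambda$. On $\C^3$, define
$$u=(u_1,u_2,u_3)=\left(z_1^d-z_3^d,\ \ z_2^d-z_3^d,\ \ z_3^{d+1}\chi\Big(\frac{z_1}{z_3},\frac{z_2}{z_3}\Big)\right),$$
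with $u_3=0$ when $z_3=0$. The function $u_3$ is smooth off $0$ and homogeneous of degree $d+1$, so $u\in C^d$. On the unit sphere, $\db u_3$ vanishes near $\{u_1=u_2=0\}$. Since $|\db u_3|$ and $|u_1|+|u_2|$ are both positively homogeneous of degree $d$, we get $|\db u|\le K|u|$ on $\C^3$.

Suppose $h$ is a holomorphic function with $|h|\le C|u|$ near $0$, and let $h_j$ be its homogeneous part of degree $j$. For $(x,y)\in\Lambda\setminus\{(1,1)\}$, the map $u$ vanishes on the line spanned by $(x,y,1)$. Hence $h_j(x,y,1)=0$ at these points. On the other hand, every polynomial $Q$ of degree at most $2d-3$ satisfies
$$\sum_{(x,y)\in\Lambda}xy\,Q(x,y)=0,$$
as one checks on monomials. Since $d+1\le2d-3$, it follows that $h_j(1,1,1)=0$ for all $j\le d+1$. Thus $h(t,t,t)=O(|t|^{d+2})$, whereas $|u(t,t,t)|=|t|^{d+1}$. So $|u|$ is not comparable near $0$ to the norm of a holomorphic map, whatever the dimension of its target.
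\end{example}

\begin{remark}
We close with two questions which are not settled here.
\medskip

\noindent\textbf{1.} The potential in Example \ref{exp} satisfies $V\lesssim|\log|u||^2$ near the zero set. For which $\beta>0$, if any, does $|\db u|\le C|u|\,|\log|u||^\beta$ force $u^{-1}(0)$ to be analytic?
\medskip

\noindent\textbf{2.} The map in Example \ref{excb} has three components. Does Theorem \ref{main3} part 1) hold in all dimensions, without smoothness, when $N=2$?
\end{remark}

\end{document}
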